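# A short proof of the classification of generalized Santha–Vazirani sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beigi, Bogdanov, Etesami and Guo proved that every generalized Santha–Vazirani source is either non-extractable, extractable with error $n^{-\Theta(1)}$, or extractable with error $2^{-\Omega(n)}$. We prove their classification, including multi-bit extraction and the running times, from three short elementary lemmas. The main simplification is a single extractor for all extractable sources and all output lengths. It stores one number and reads the samples backwards. The proof also gives linear running time, the exact exponent in the polynomial case, and a polynomial-time algorithm for classifying a source.

## 1. Introduction

A *generalized Santha–Vazirani (GSV) source* consists of a finite set $\mathcal F$ of *faces* and a nonempty finite set $\mathcal D$ of distributions on $\mathcal F$, called *dice*. A *strategy* generates $F_1,\dots,F_n$ by drawing each $F_t$ from a die chosen as a function of $F_1,\dots,F_{t-1}$.

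An $m$-bit *extractor with error $\varepsilon$* is a map $\mathcal F^n\to\{1,\dots,2^m\}$ whose output is within total variation distance $\varepsilon$ of uniform under every strategy. The source is *extractable* if one bit can be extracted with arbitrarily small error.

Implied constants may depend on the source. As in [2], time counts arithmetic operations and comparisons. Section 6 also bounds the precision needed.

Write $\mathbb E_d\varphi=\sum_f d(f)\varphi(f)$. The classification uses two conditions.

- **NK⁺:** some function on $\mathcal F$ has mean zero and positive variance under every die.
- **HNK:** for every nonempty $\mathcal D'\subseteq\mathcal D$, some function has mean zero under every die of $\mathcal D'$ and is not identically zero on the union of their supports.

### Previous results

Santha and Vazirani [4] showed that extraction is impossible when the dice are two oppositely biased coins. Beigi, Etesami and Gohari [1] introduced GSV sources. They showed that NK⁺ gives error $O(n^{-1/3})$, and that the condition now called HNK is necessary for extraction. Beigi, Bogdanov, Etesami and Guo completed the classification.

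**Theorem 1** ([2, Theorems 1 and 2]).

**(A)** *The following are equivalent:*

1. *HNK holds.*
2. *The source is extractable.*
3. *For every $\varepsilon$, one bit can be extracted with error $\varepsilon$ from $n=\mathrm{poly}(1/\varepsilon)$ samples in time $O(n)$.*

**(B)** *The following are equivalent:*

1. *NK⁺ holds.*
2. *One bit can be extracted with error $\varepsilon$ from $o(1/\varepsilon^2)$ samples.*
3. *For all $m$ and $\varepsilon$, one can extract $m$ bits with error $\varepsilon$ from $n=O(m+\log(1/\varepsilon))$ samples in time $\min\{O(nm2^m),\,n^{O(|\mathcal F|)}\}$.*

They also showed that NK⁺ is decidable in polynomial time and that HNK is in coNP. I know of no proof of Theorem 1 other than theirs.

### What is new

Put $\mathcal D_1=\mathcal D$ and define
$$
\begin{aligned}
K_i&=\{\varphi\in\mathbb R^{\mathcal F}:\ \mathbb E_d\varphi=0\text{ for all }d\in\mathcal D_i\},\\
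\mathcal D_{i+1}&=\{d\in\mathcal D_i:\ \text{every }\varphi\in K_i\text{ vanishes on the support of }d\}.
\end{aligned}
$$
The *depth* $k\in\{1,2,\dots,\infty\}$ of the source is the number of indices $i$ with $\mathcal D_i\ne\emptyset$. We prove the following strengthening of Theorem 1.

**Theorem 2.** *NK⁺ holds if and only if $k=1$, and HNK holds if and only if $k<\infty$. Moreover:*

1. *If $k=1$, then $m$ bits can be extracted with error $\varepsilon$ from $n=O(m+\log(1/\varepsilon))$ samples in time $O(n)$.*
2. *If $2\le k<\infty$, the number of samples needed for one bit with error $\varepsilon$ is $n=\Theta(\varepsilon^{-(2^k-2)})$ as $\varepsilon\to0$, and time $O(n)$ suffices.*
3. *If $k=\infty$, the source is not extractable.*

For the sources in case 2, the bounds in [2] were $\Omega(\varepsilon^{-2})$ and $\varepsilon^{-O(2^{|\mathcal D|})}$.

The proof in [2] has eight propositions and seven auxiliary claims. The table shows what replaces each part.

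| Task | Proof in [2] | Proof here |
|---|---|---|
| One bit under HNK | A stopped walk, with a variance and covariance analysis | Lemma 3: a square-root potential |
| One bit under NK⁺ | A second walk, with Azuma's inequality | The same lemma |
| Many bits | A third process, with $2^m$ martingales re-sorted at each step | The same lemma, by monotonicity |
| Running time | A data structure for those martingales, with backtracking | A single loop |
| Lower bounds | Two inductions on the game tree | Lemma 4: one telescoping sum |
| Linking these to HNK and NK⁺ | Two analytic conditions, compactness, induction on the dice, and duality | Lemma 5: the chain $(\mathcal D_i)$ |

**Credit.** Several ingredients come from [2]:

- The map $T_f$ below is their one-bit update rule for NK⁺ sources, rescaled.
- Our balanced functions are a second-moment version of their mean–variance ratio condition.
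- Lemma 4 streamlines their two lower-bound arguments, using a value function from [1].
- Lemma 5 refines their use of linear duality and of kernel vectors added at rapidly decreasing scales.

Composing the maps $T_f$ reweights a distribution on the two sides of its median, as in Horstein's feedback code [3]. Shayevitz and Feder [5] analysed that code through contracting iterated maps. Equivalence (1) below is a pathwise form of Siegmund duality [6]. The proofs use no result from any of these papers.

## 2. The extractor

Call $\varphi:\mathcal F\to\mathbb R$ *$\alpha$-balanced* if
$$|\mathbb E_d\varphi|\le\alpha\,\mathbb E_d\varphi^2\qquad\text{for every }d\in\mathcal D.$$

Given $\psi:\mathcal F\to[-\frac12,\frac12]$, the extractor is as follows.

> Set $u=1/2$.
>
> For $t=n,n-1,\dots,1$: let $a=\psi(F_t)$, and replace $u$ by $\frac{u}{1+a}$ if $2u\le1+a$, and by $\frac{u-a}{1-a}$ otherwise.
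>
> Output $\lceil 2^m u\rceil$.

**Lemma 3.** *Suppose $\psi$ is $\alpha$-balanced with $0\le\alpha\le\frac1{10}$, and $\mathbb E_d\psi^2\ge v$ for every die $d$. Then the extractor has error at most $2^m(20\alpha+e^{-vn/20})$.*

*Proof.* For $x\in[0,1]$ put
$$r(x)=\min(x,1-x),\qquad T_f(x)=x+\psi(f)\,r(x).$$
Each $T_f$ is an increasing bijection of $[0,1]$, with slopes $1\pm\psi(f)$. Step $t$ of the loop applies $T_{F_t}^{-1}$. Hence the final value $U\in(0,1)$ of $u$ is the point that $T_{F_n}\circ\dots\circ T_{F_1}$ sends to $\frac12$.

Fix a strategy and a point $x\in[0,1]$. Consider the forward walk $X_0=x$, $X_t=T_{F_t}(X_{t-1})$. By monotonicity,
$$U\le x\iff X_n\ge\tfrac12. \tag{1}$$
We show that the walk ends near $0$ or $1$ while its mean stays near $x$. Then (1) will show that $U$ is nearly uniform.

Condition on $F_1,\dots,F_{t-1}$. This fixes $z=X_{t-1}$, the next die $d$, and $\sigma=\mathbb E_d\psi^2\ge v$. If $z\le\frac12$ then $X_t=z(1+\psi(F_t))$. Otherwise $1-X_t=(1-z)(1-\psi(F_t))$. Thus
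$$r(X_t)\le r(z)\,(1\pm\psi(F_t)),$$
where the sign depends only on $z$. For $|y|\le\frac12$ we have
$$\sqrt{1+y}=1+\frac y2-\frac{y^2}{2(1+\sqrt{1+y})^2}\le1+\frac y2-\frac{y^2}{10}.$$
Since $|\mathbb E_d\psi|\le\alpha\sigma\le\sigma/10$, it follows that
$$\mathbb E\big[\sqrt{r(X_t)}\,\big|\,\text{past}\big]\le\Big(1-\frac{\sigma}{20}\Big)\sqrt{r(z)}. \tag{2}$$
Also,
$$\big|\mathbb E[X_t\mid\text{past}]-z\big|=r(z)\,|\mathbb E_d\psi|\le\alpha\sigma\sqrt{r(z)}.$$

Put $\Phi_t=\mathbb E\sqrt{r(X_t)}\in[0,1]$ and average over the past. By (2), $\mathbb E[\sigma\sqrt{r(z)}]\le20(\Phi_{t-1}-\Phi_t)$. Therefore
$$\Phi_t\le\Big(1-\frac v{20}\Big)\Phi_{t-1},\qquad |\mathbb EX_t-\mathbb EX_{t-1}|\le20\alpha\,(\Phi_{t-1}-\Phi_t). \tag{3}$$

The indicator of $X_n\ge\frac12$ differs from $X_n$ by $r(X_n)\le\sqrt{r(X_n)}$. Using (1), iterating the first inequality of (3), and telescoping the second, we get
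$$|\Pr[U\le x]-x|\le|\mathbb EX_n-x|+\Phi_n\le20\alpha+e^{-vn/20}. \tag{4}$$
Apply (4) at the multiples of $2^{-m}$. Each output then has probability within $2(20\alpha+e^{-vn/20})$ of $2^{-m}$. The total variation distance is half the sum of these $2^m$ deviations. ∎

## 3. The adversary

**Lemma 4.** *Let $0<\varepsilon\le\frac1{40}$ and $\delta\ge0$. Suppose every $40\varepsilon$-balanced $\varphi:\mathcal F\to[-1,1]$ has $\mathbb E_d\varphi^2\le\delta$ for some die $d$. If one bit can be extracted with error $\varepsilon$ from $n$ samples, then $n\delta\ge\frac18$.*

*Proof.* Put $\alpha=40\varepsilon$. For every $\varphi:\mathcal F\to[-1,1]$ there is a die $d$ with
$$\mathbb E_d\varphi^2\le|\mathbb E_d\varphi|/\alpha+\delta. \tag{5}$$
This holds by hypothesis if $\varphi$ is $\alpha$-balanced, and by the definition of balance if it is not.

Name the two outputs $\pm\frac12$, so that every strategy gives expected output in $[-\varepsilon,\varepsilon]$. For a string $h$ of at most $n$ faces, let $V(h)\in[-\frac12,\frac12]$ be the least expected output attainable by continuing from $h$. When $|h|<n$ we have $V(h)=\min_d\sum_f d(f)V(hf)$. So the function
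$$\varphi_h(f)=V(hf)-V(h)\in[-1,1]$$
has nonnegative mean under every die.

Consider the strategy that, after $h$, plays a die $d$ satisfying (5) for $\varphi_h$. Write $V_t=V(F_1\dots F_t)$. Conditioned on $F_1\dots F_{t-1}=h$,
$$
\begin{aligned}
\mathbb E[V_t^2-V_{t-1}^2\mid h]&=2V(h)\,\mathbb E_d\varphi_h+\mathbb E_d\varphi_h^2\\
&\le(1+1/\alpha)\,\mathbb E[V_t-V_{t-1}\mid h]+\delta.
\end{aligned}
$$
Average over $h$ and sum over $t$. We have $V_n^2=\frac14$. Both $V_0$ and $\mathbb EV_n$ are expected outputs of strategies, so both lie in $[-\varepsilon,\varepsilon]$. Hence
$$\tfrac14-\varepsilon^2\le2\varepsilon\,(1+1/\alpha)+n\delta\le\tfrac1{10}+n\delta,$$
which gives $n\delta\ge\frac18$. ∎

## 4. Depth and balanced functions

**Lemma 5.**

**(a)** *NK⁺ holds if and only if $k=1$, and HNK holds if and only if $k<\infty$.*

**(b)** *If $k<\infty$, there is $w>0$ such that for every $\alpha\in(0,1]$, some $\alpha$-balanced $\psi:\mathcal F\to[-\frac12,\frac12]$ satisfies*
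$$\mathbb E_d\psi^2\ge w\,(w\alpha)^{2^k-2}\qquad\text{for all }d\in\mathcal D.$$

**(c)** *There is $C\ge1$ such that for every $\alpha>0$, every $\alpha$-balanced $\varphi:\mathcal F\to[-1,1]$ satisfies*
$$\mathbb E_d\varphi^2\le(C\alpha)^{2^i-2}\qquad\text{for all }i\ge1\text{ and }d\in\mathcal D_i.$$

*Proof.* Let $S_i$ be the union of the supports of the dice in $\mathcal D_i$. Choose $\psi_i\in K_i$ with the largest possible support. This support contains that of every $\varphi\in K_i$, since otherwise adding a small multiple of $\varphi$ would enlarge it. Now set $\psi_i$ to zero outside $S_i$, which keeps it in $K_i$, and scale it into $[-\frac12,\frac12]$. By the definition of $\mathcal D_{i+1}$,
$$\psi_i\text{ vanishes outside }S_i\setminus S_{i+1},\qquad \mathbb E_d\psi_i^2>0\ \text{ for }d\in\mathcal D_i\setminus\mathcal D_{i+1}. \tag{6}$$
In particular, the $\psi_i$ have disjoint supports.

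(a) A witness for NK⁺ forces $\mathcal D_2=\emptyset$. Conversely, if $\mathcal D_2=\emptyset$ then $\psi_1$ is a witness.

If $k=\infty$, then $\mathcal D_i=\mathcal D_{i+1}\ne\emptyset$ for some $i$, and this set of dice violates HNK. If $k<\infty$ and $\mathcal D'\neq\emptyset$, take the largest $i$ with $\mathcal D'\subseteq\mathcal D_i$. Some die of $\mathcal D'$ lies outside $\mathcal D_{i+1}$, so by (6), $\psi_i$ witnesses HNK for $\mathcal D'$.

(b) Let $w\in(0,\frac14]$ be the least of the numbers $\mathbb E_d\psi_i^2$ in (6). Put
$$a_i=(w\alpha)^{2^{i-1}-1},\qquad\psi=\sum_{i=1}^k a_i\psi_i.$$
Then $a_1=1$ and $a_{i+1}=\alpha wa_i^2\le a_i$. The supports are disjoint, so $|\psi|\le\frac12$.

Let $d\in\mathcal D_i\setminus\mathcal D_{i+1}$. Disjointness gives
$$\mathbb E_d\psi^2\ge wa_i^2\ge wa_k^2=w\,(w\alpha)^{2^k-2}.$$
For $j\le i$ we have $\mathbb E_d\psi_j=0$, because $d\in\mathcal D_j$. The sum of the terms with $j>i$ is at most $a_{i+1}$ in absolute value at every face. Hence
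$$|\mathbb E_d\psi|\le a_{i+1}=\alpha wa_i^2\le\alpha\,\mathbb E_d\psi^2.$$

(c) For $f\in S_{i+1}$, the linear functional $\varphi\mapsto\varphi(f)$ vanishes on $K_i$. It is therefore a linear combination of the functionals $\mathbb E_d$ with $d\in\mathcal D_i$. There are only finitely many distinct pairs $(\mathcal D_i,f)$, so a single constant $C\ge1$ satisfies
$$|\varphi(f)|\le C\max_{d\in\mathcal D_i}|\mathbb E_d\varphi|\qquad\text{for all }\varphi,\ i\text{ and }f\in S_{i+1}.$$
Now let $\varphi:\mathcal F\to[-1,1]$ be $\alpha$-balanced. Put $s_i=\max_{d\in\mathcal D_i}\mathbb E_d\varphi^2$, with $s_i=0$ if $\mathcal D_i$ is empty. Then $s_1\le1$ and $s_{i+1}\le(C\alpha s_i)^2$. Induction gives $s_i\le(C\alpha)^{2^i-2}$. ∎

## 5. Proof of the classification

We may assume $\varepsilon\le\frac1{40}$.

**Upper bounds.** If $k=1$, apply Lemma 3 with $\psi=\psi_1$, $\alpha=0$ and $v=\min_d\mathbb E_d\psi_1^2>0$. This extracts $m$ bits with error $\varepsilon$ from
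$$n=\big\lceil(20/v)\ln(2^m/\varepsilon)\big\rceil$$
samples.

If $2\le k<\infty$, apply Lemma 3 with $m=1$, $\alpha=\varepsilon/80$ and the function from Lemma 5(b). This gives error $\varepsilon$ from $n=O(\varepsilon^{-(2^k-2)}\log(1/\varepsilon))$ samples. In both cases the time is $O(n)$.

**Lower bounds.** By Lemmas 4 and 5(c), a one-bit extractor with error $\varepsilon$ from $n$ samples must satisfy
$$n\,(40C\varepsilon)^{2^i-2}\ge\tfrac18\qquad\text{whenever }\mathcal D_i\ne\emptyset.$$

- If $k\ge2$, taking $i=2$ gives $n=\Omega(\varepsilon^{-2})$.
- If $2\le k<\infty$, taking $i=k$ gives $n=\Omega(\varepsilon^{-(2^k-2)})$.
- If $k=\infty$, letting $i\to\infty$ gives $\varepsilon\ge1/(40C)$, so the source is not extractable.

By Lemma 5(a), the upper bounds prove $1\Rightarrow3$ and the lower bounds prove $2\Rightarrow1$ in both parts of Theorem 1. In both parts $3\Rightarrow2$ is immediate. This completes the proof of Theorem 1. ∎

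We have also proved Theorem 2, except for a logarithmic factor in the upper bound of case 2. We remove it next.

## 6. Complements

### Removing the logarithm

Let $2\le k<\infty$ and $p=2^k-2$. Statements (1) and (3), and the first inequality of (4), remain valid if each step $t$ uses its own function $\psi$, with its own $\alpha$ and $v$. As $\Phi_t$ decreases, we can afford a larger $\alpha$.

Put $J=\lceil\log_2(5/\varepsilon)\rceil$. Split the indices $t=1,2,\dots,n$ into consecutive phases $j=0,\dots,J-1$. Phase $j$ uses the function from Lemma 5(b) with
$$\alpha_j=2^{j-J}/10,\qquad v_j=w\,(w\alpha_j)^p,$$
and has length $\lceil40/v_j\rceil$.

By (3), each phase multiplies $\Phi$ by at most $e^{-2}<\frac14$. So phase $j$ starts with $\Phi\le4^{-j}$, and it changes $\mathbb EX_t$ by at most $20\alpha_j4^{-j}=2^{1-J-j}$. Taking $x=\frac12$ in the first inequality of (4), the one-bit error is at most
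$$\sum_{j<J}2^{1-J-j}+4^{-J}\le5\cdot2^{-J}\le\varepsilon.$$
The total length is $O\big(\sum_{j<J}2^{(J-j)p}\big)=O(\varepsilon^{-p})$. This completes the proof of Theorem 2. ∎

### Finite precision

Let $\gamma=2^{-b}$ with $b\ge m$. Replace each $\psi(f)$ by a multiple of $\gamma$ in $[-\frac12,\frac12]$ within distance $\gamma$ of it, and call the resulting maps $T'_f$. After each step, round $u$ up to a multiple of $\gamma$.

For multiples $u,z\in[0,1]$ of $\gamma$,
$$\big\lceil (T'_f)^{-1}(u)\big\rceil_\gamma\le z\iff u\le\big\lfloor T'_f(z)\big\rfloor_\gamma,$$
where the brackets denote rounding to multiples of $\gamma$. So whenever $x$ is a multiple of $\gamma$, equivalence (1) holds exactly for the walk $X_t=\lfloor T'_{F_t}(X_{t-1})\rfloor_\gamma$.

This $X_t$ is within $2\gamma$ of $T_{F_t}(X_{t-1})$, and such a perturbation changes $\sqrt{r(X_t)}$ by at most $\sqrt{2\gamma}$. Each inequality in (3) therefore gains an additive $O(\sqrt\gamma)$, and the error bound gains $O(2^mn\sqrt\gamma)$. The same is true of the phased extractor, since $\sum_j20\alpha_j\le2$.

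Thus $b=O(m+\log(n/\varepsilon))$ bits of precision suffice. In case 2 the extractor makes $O(n)$ operations on $O(\log n)$-bit integers. In case 1 it makes $O(n)$ operations on $O(n)$-bit integers.

### Classifying a source

For rational dice, Gaussian elimination gives a basis of $K_i$, and hence the set $\mathcal D_{i+1}$. The chain becomes empty or stabilizes within $|\mathcal D|$ rounds. So the depth is computable in polynomial time, and both NK⁺ and HNK are in P.

### Every finite depth occurs

Take faces $1,\dots,2k$. For $j\le k$, let $A_j$ be uniform on $\{2j-1,2j\}$. For $j<k$, let $B_j$ be uniform on $\{2j-1,2j,2j+1\}$.

Suppose $\mathcal D_i$ consists of the dice of index at least $i$. The equations defining $K_i$ then say that $\varphi(2i-1)=-\varphi(2i)$ and that $\varphi(f)=0$ for $f>2i$. So round $i$ removes exactly the dice of index $i$, and the depth is $k$.

### The open questions of [2]

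These results answer the four questions at the end of [2].

1. The threshold $o(\varepsilon^{-2})$ in Theorem 1(B) is tight, since sources of depth $2$ have sample complexity $\Theta(\varepsilon^{-2})$.
2. In the worst case, the exponent in Theorem 1(A) is exponential in $|\mathcal D|$. The example above has $2k-1$ dice and exponent $2^k-2$.
3. Multi-bit extraction under NK⁺ takes $O(n)$ operations, so the exponent need not depend on $|\mathcal F|$.
4. Suppose some $\varphi:\mathcal F\to[-1,1]$ has $|\mathbb E_d\varphi|<\alpha\operatorname{Var}_d\varphi$ for all $d$, where $0<\alpha\le\frac1{20}$. Then $\varphi/2$ is $2\alpha$-balanced and has positive second moment under every die. For large $n$, Lemma 3 gives one-bit error $O(\alpha)$, in place of the $O(\sqrt\alpha)$ in [2]. This closes the quadratic gap noted there.
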